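\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hreg}{H_{\mathsf{reg}}}
\DeclareMathOperator{\supp}{supp}

\title[Spin Boson Models with Interacting Fields]{Ultraviolet Renormalization of Spin Boson Models with Interacting Fields:\\ $\Phi^4_3$ and the Critical Ising Model}
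\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the ultraviolet cutoff from spin boson models in which the boson field is itself interacting. A finite-dimensional system is coupled through commuting Hermitian matrices, at finitely many points, to a reflection positive ferromagnetic field. We prove that a self-energy subtraction yields a strong resolvent limit, at arbitrary coupling, if and only if the spectral measure of the two-point function integrates $(1+\omega)^{-2}$. Otherwise every limit is decoupled, even with a cutoff dependent coupling constant. Thus the optimal criterion known for free fields holds for interacting ones. It is satisfied by $\Phi^4_3$ and by subsequential scaling limits of the critical three-dimensional Ising model. For these we also prove that the lattice model with a magnetic field on a line converges to the renormalized theory. Correlation inequalities take the place of the dressing transformation.
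\end{abstract}

\maketitle

\section{Introduction}

A small quantum system that couples to a quantum field at a point is one of the simplest sources of ultraviolet divergences. For a \emph{free} field, their removal has been studied since the work of van Hove \cite{VH52} and Nelson \cite{Nel64}. Consider a static source with form factor $v$, in a field with dispersion $\omega$. A self-energy subtraction suffices exactly if $v/(1+\omega)$ is square integrable \cite{Der03}. Dam and M\o ller found the same threshold for the standard spin boson model \cite{DM20a}. Hinrichs, Lampart and Valent\'in Mart\'in \cite{HLV25} proved norm resolvent convergence up to this threshold for normal and for 2-nilpotent couplings, and optimality in the normal case. Later work treats commuting transition matrices \cite{ALLV25}, Feynman--Kac formulas \cite{FH26}, and non-Fock representations beyond the threshold \cite{FHV26}.

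All these results use that the field is free, through Weyl operators, the pull-through formula or Gaussian integration. To our knowledge, a self-interaction of the bosons has been admitted only with a fixed ultraviolet cutoff, as in \cite{Hid11,DM20b}.

Many impurities of physical interest, however, sit in strongly interacting fields, for instance in quantum critical magnets \cite{SBV99}. The basic example is the \emph{pinning field}, or magnetic line defect. It is obtained by adding $b\int\phi(t,0)\dd t$ to the action of the three-dimensional Ising field theory. It has been studied by $\eps$-expansions, large $N$ expansions and numerical methods, see \cite{AS14,All14,CKM22}. Power counting predicts that it exists when the scaling dimension of $\phi$ is less than one. We are not aware of a rigorous construction.

\medskip
In this article, we consider Hamiltonians
\begin{equation}\label{eq:model}
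H_n=A+H_0-\sum_{j=1}^q B_j\otimes\phi\big(f_n(\cdot-x_j)\big)\qquad\text{on }\C^N\otimes\cK .
\end{equation}
Here $\cK$, $H_0$ and $\phi$ are the Hilbert space, the Hamiltonian and the time-zero field of a scalar field theory on $\R^d$. The matrix $A$ is Hermitian, the $B_j$ are Hermitian and commute with each other, and $f_n\ge0$ tends to a delta function. We assume that the Euclidean field is reflection positive and obeys correlation inequalities of Ising ferromagnets. The examples to keep in mind are
\begin{enumerate}
\item[{[Ex.\,1]}] free fields, for which \eqref{eq:model} is the (many-)spin boson model;
\item[{[Ex.\,2]}] the $\Phi^4_3$ field in the symmetric phase, at any coupling;
\item[{[Ex.\,3]}] scaling limits of the critical Ising model on $\Z^3$.
\end{enumerate}
The two-point function along the time axis has the form $S(t)=\int e^{-t\omega}\dd\rho$. The measure $\rho$ plays the role of $|v(k)|^2\dd k$.

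Our main result, Theorem~\ref{thm:main}, shows that the two-point function alone decides the ultraviolet problem. If
\begin{equation}\label{eq:UV}
\int\frac{\mathrm d\rho}{(1+\omega)^2}<\infty,\qquad\text{equivalently}\qquad\int_0^1tS(t)\dd t<\infty,
\end{equation}
then $H_n+\sum_jE_n(B_j)$ converges in the strong resolvent sense, for explicit functions $E_n$. The limit does not depend on the regularization, and it carries the unrenormalized coupling matrices. If \eqref{eq:UV} fails, then no counterterm commuting with the $B_j$ gives a coupled limit (Theorem~\ref{thm:triv}). No smallness is assumed, neither of the $B_j$ nor of the self-interaction.

For $S(t)=t^{-2\Delta}$, condition \eqref{eq:UV} reads $\Delta<1$, as power counting predicts. We verify it for [Ex.\,2], and for [Ex.\,3] along suitable sequences of scales (Corollary~\ref{cor:ex}). We also show that the lattice model with a magnetic field on a line converges whenever the bulk does (Theorem~\ref{thm:lattice}). This constructs the pinning field at every finite strength $b$.

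The difficulty is that there is no dressing transformation. There is also no random variable $\int\phi(t,0)\dd t$ whose exponential could be taken, since its variance is infinite in [Ex.\,2] and [Ex.\,3]. Moreover, an interacting field screens a source on all length scales, and one has to show that the screening at small scales is negligible. We do so by cutting a hole of growing radius $r$ into the source, centred at the time at which the field is observed. The derivative of the response in $r$ is a third cumulant. An inequality of Ginibre bounds it by the field at the centre of the hole, which is at most of order $\int_r S$. Integrating over $r$ gives exactly the integral in \eqref{eq:UV}. Once a hole is present, the spectral condition makes the response insensitive to the shape of $f_n$.

\medskip
The theorems should be compared with the normal case of \cite{HLV25}, which was our starting point. They extend its renormalization and non-renormalizability statements, for point couplings, from the Gaussian field to the ferromagnetic class. Our non-renormalizability theorem also needs no lower bound on the counterterms. The inequalities that we use are due to \cite{FKG71,GHS70,Gin70,EM75,DSS23}. Ultraviolet problems have been treated by correlation inequalities before, notably in \cite{BFS83}, and the inequality of \cite{DSS23} was applied to $\Phi^4_3$ in \cite{BD24}. The application to the Ising model rests on a lower bound of Duminil-Copin and Panis \cite{DP24}.

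In some respects we obtain less than is known for free fields. We prove strong, not norm, resolvent convergence. We treat no analogue of nilpotent couplings, which refer to a particle number. In [Ex.\,3] we pass to subsequences to obtain the bulk limit. We do not study the limit $b\to\infty$, in which a conformal defect is expected.

\subsection*{Structure of the Article}
Section~\ref{sec:results} contains the hypotheses and the results. Section~\ref{sec:est} proves the estimates on screening. From these we derive Theorems~\ref{thm:main} and~\ref{thm:triv} in Section~\ref{sec:removal}. Lattice models are the subject of Section~\ref{sec:lattice}. Two appendices supply the operator theory.

\section{Model and Results}\label{sec:results}

Fix $d\ge1$. Let $\cT$ be the space of real, bounded, measurable functions on $\R^d$ with compact support, and write $f^x=f(\cdot-x)$. A \emph{source} is a finite sum $F=\sum_i\one_{I_i}f_i$ of products of the indicator function of a bounded time interval $I_i$ with some $f_i\in\cT$. We write $F(t)\in\cT$ for its value at time $t$, and $F_\pm$ for its positive and negative parts. Distances in $\R\times\R^d$ refer to the norm $\max\{|t|,|x|\}$.

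\subsection{Ferromagnetic Fields}
A \emph{field} is a family of real random variables $\phi(t,f)$, with $t\in\R$ and $f\in\cT$, which is linear in $f$. We denote the expectation by $\av\cdot$. Let $L^2_+$ be the space of square integrable functions of the variables with $t\ge0$.

\begin{hyp}\label{hyp:A}
\leavevmode
\begin{enumerate}
\item[(i)] The map $t\mapsto\phi(t,f)$ is continuous in $L^2$. For each compact $K\subset\R^d$ there is $C_K$ such that $\av{\phi(0,f)^2}\le C_K\|f\|_2^2$ if $\supp f\subset K$.
\item[(ii)] The law of $\phi$ is invariant under space-time translations $\tau_{(t,x)}$, the time reflection $\theta$, and $\phi\mapsto-\phi$. Moreover, $\av{\overline{\theta Y}\,Y}\ge0$ for $Y\in L^2_+$.
\end{enumerate}
The Osterwalder--Schrader construction \cite[Ch.~6]{GJ87} then gives a Hilbert space $\cK$ and a contraction $L^2_+\ni Y\mapsto[Y]\in\cK$ with dense range, such that $([Y],[Y'])=\av{\overline{\theta Y}\,Y'}$. It also gives the vacuum $\Omega=[1]$, and commuting selfadjoint operators $H_0\ge0$ and $P$ with $[\tau_{(t,x)}Y]=e^{-tH_0+ix\cdot P}[Y]$. We further assume:
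\begin{enumerate}
\item[(iii)] $|P|\le c(1+H_0)$ for some $c$.
\item[(iv)] For each $\delta>0$ there is $M_\delta$ such that $|\av{\phi(s,f)\phi(t,g)}|\le M_\delta\|f\|_1\|g\|_1$ whenever the supports of $f$ and $g$ have distance at least $\delta$.
\end{enumerate}
\end{hyp}

We abbreviate $\tau_t=\tau_{(t,0)}$, and put $\phi(F)=\int\phi(t,F(t))\dd t$ for a source $F$. Let $\cC$ be the $L^2$-closure of the set of finite sums of variables $\phi(t,f)$ with $f\ge0$. We write $\av Y_V=\av{Ye^V}/\av{e^V}$ and $\av\cdot_F=\av\cdot_{\phi(F)}$. Semicolons denote cumulants, so that $\av{X;Y}_V$ is a covariance.

\begin{hyp}\label{hyp:B}
For all $U,V,X,Y,Z\in\cC$, the variable $e^V$ is integrable and
\begin{gather}
0\le\av{X;Y}_{U-V}\le\av{XY},\label{eq:F1}\\
|\av{X;Y;Z}_{U-V}|\le2\,e^{8\av{UV}}\,\av{X(U+V)}\,\av{YZ}.\label{eq:F2}
\end{gather}
\end{hyp}

Free fields satisfy both hypotheses, provided the mass is positive if $d=1$. Interacting examples come from the next statement, which we prove in Section~\ref{subsec:ising}.

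\begin{prop}\label{prop:ising}
Consider an Ising model on a finite set, with nonnegative pair couplings and no external field. Then \eqref{eq:F1} and \eqref{eq:F2} hold for all linear combinations $U,V,X,Y,Z$ of spins with nonnegative coefficients. They persist under limits in law with bounded variances.
\end{prop}

By symmetry and \eqref{eq:F1}, we have $\av{e^{\lambda V}}\le e^{\lambda^2\av{V^2}/2}$ for $V\in\cC$ and $\lambda\in\R$. Hence $L^2$-convergence in $\cC$ implies convergence of $V$ and $e^{\lambda V}$ in every $L^p$ with $p<\infty$. This justifies the differentiations of expectations below. From now on, Hypotheses~\ref{hyp:A} and~\ref{hyp:B} are in force.

\subsection{The Regularized Hamiltonian}
For a source $G$ supported in $\{t\ge0\}$, let $\Psi_G=[e^{\phi(G)}]$, and let $\cD$ be the span of these vectors. Let $\cD_0\subset\cD$ be the span of those $\Psi_G$ for which $G\ge0$ and $\supp G\subset\{t>0\}$. The time-zero field acts on $\cD$ by $\phi(f)\Psi_G=[\phi(0,f)e^{\phi(G)}]$. The following standard facts are proved in Appendix~\ref{app:rec}.

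\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] $\cD_0$ is dense in $\cK$.
\item[(ii)] For $f\in\cT$, the operator $H_0-\phi(f)$ is defined and essentially selfadjoint on $\cD$. Its closure $H(f)$ satisfies
\begin{equation}\label{eq:FK}
e^{-tH(f)}\Psi_G=\Psi_{\one_{[0,t]}f+\tau_tG},\qquad t\ge0.
\end{equation}
\item[(iii)] There is a measure $\rho$ on $\{(\omega,p):\omega\ge0,\ |p|\le c(1+\omega)\}$ with $\rho(\{\omega\le R\})\le C(1+R)^d$ such that, with $\hat f(p)=\int f(x)e^{ip\cdot x}\dd x$,
\[
\av{\phi(s,f)\phi(t,g)}=\int e^{-|t-s|\omega}\,\overline{\hat f(p)}\,\hat g(p)\dd\rho .
\]
\end{enumerate}
\end{lem}

Put $S(t)=\int e^{-t\omega}\dd\rho$ for $t>0$. This function is decreasing, and
\begin{equation}\label{eq:2pt}
|\av{\phi(s,f)\phi(t,g)}|\le S(|t-s|)\,\|f\|_1\|g\|_1 .
\end{equation}
We may assume $M_\delta\ge S(\delta)$. Then the bound in Hypothesis~\ref{hyp:A}(iv) holds whenever $\{s\}\times\supp f$ and $\{t\}\times\supp g$ have distance at least $\delta$.

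Fix distinct points $x_1,\dots,x_q\in\R^d$, a Hermitian $N\times N$ matrix $A$, and commuting Hermitian matrices $B=(B_1,\dots,B_q)$. For $f\in\cT$, let $\Hreg(A,B,f)$ be the closure of
\[
A+H_0-\sum_jB_j\otimes\phi(f^{x_j})
\]
on $\C^N\otimes\cD$. It is selfadjoint, since $\Hreg(0,B,f)$ acts as $H(\sum_jb_jf^{x_j})$ on the joint eigenspace of $B$ with eigenvalue $b\in\R^q$.

\subsection{Renormalization up to the Critical Singularity}
A \emph{regularization} is a sequence $(f_n)\subset\cT$ with $f_n\ge0$, $\int f_n=1$ and $\supp f_n\subset\{|x|\le\eps_n\}$, where $\eps_n\to0$. The counterterm is the even function
\[
E_n(b)=\log\big(\Omega,e^{-H(bf_n)}\Omega\big),\qquad b\in\R .
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:UV}. Then there is a selfadjoint operator $H(A,B)$ on $\C^N\otimes\cK$ such that, for every regularization,
\[
\Hreg(A,B,f_n)+\sum_jE_n(B_j)\longrightarrow H(A,B)
\]
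in the strong resolvent sense. It has the following properties.
\begin{enumerate}
\item[(i)] $H(A,B)-A$ acts on the joint eigenspace of $B$ with eigenvalue $b$ as a selfadjoint operator $K_b$ on $\cK$, which depends only on $b$ and the points $x_j$.
\item[(ii)] For $\Psi,\Psi'\in\cD_0$ and $x\in\R^d$, the limit $\phi_x(\Psi',\Psi)=\lim_n(\Psi',\phi(f_n^x)\Psi)$ exists, and
\[
\frac{\mathrm d}{\mathrm dt}\bigg|_{t=0^+}\frac{(\Psi',e^{-tK_b}\Psi)}{(\Omega,e^{-tK_b}\Omega)}=-(\Psi',H_0\Psi)+\sum_jb_j\,\phi_{x_j}(\Psi',\Psi).
\]
\item[(iii)] If $\int_{\{\omega\le1\}}\omega^{-1}\dd\rho<\infty$, then $H(A,B)$ is bounded from below.
\end{enumerate}
\end{thm}

\begin{rem}
Part (ii) says that the interaction survives the limit with its original strength. The form $\phi_x$ is nonzero unless $\rho=0$. Indeed, $e^{-H_0}\phi(f_n^x)\Omega$ converges to a vector of squared norm $S(2)$, and $e^{-H_0}\cD_0\subset\cD_0$ is dense.
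\end{rem}

\begin{rem}\label{rem:counter}
Assume \eqref{eq:UV} and $b\ne0$. Then $E_n(b)\to\infty$ exactly if $\int_0^1S=\infty$. If $S(t)\le Ct^{-\gamma}$ near $0$ for some $\gamma<3/2$, then $E_n(b)$ differs by a convergent sequence from the second order self-energy
\[
b^2\big\|(1+H_0)^{-1/2}\phi(f_n)\Omega\big\|^2 .
\]
In that case, which includes $\Phi^4_3$, the counterterm has the same form as in \cite{HLV25}. Both claims are verified in Section~\ref{subsec:proofmain}.
\end{rem}

\subsection{Triviality in the Super-Critical Case}
Condition \eqref{eq:UV} cannot be weakened.

\begin{thm}\label{thm:triv}
Assume that \eqref{eq:UV} fails and that $B\ne0$. Let $(f_n)$ be a regularization, let $\lambda_n\in\R$, and let $C_n$ be Hermitian matrices commuting with all $B_j$. Suppose that $\Hreg(A,\lambda_nB,f_n)+C_n$ converges in the strong resolvent sense to a selfadjoint operator $H$. Then $\lambda_n\to0$, and $H=A'\otimes1+1\otimes H_0$ for some matrix $A'$.
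\end{thm}

We prove Theorems~\ref{thm:main} and~\ref{thm:triv} in Sections~\ref{subsec:proofmain} and~\ref{subsec:prooftriv}.

\subsection{\texorpdfstring{$\Phi^4_3$}{Phi43} and the Ising Model}
For each $k\in\mathbb N$, let $\sigma$ be a ferromagnetic nearest-neighbour Ising or $\varphi^4$ model on $\Z^3$. We take zero external field and the infinite volume state with free boundary conditions. The parameters may depend on $k$. Given scales $L_k\to\infty$ and constants $\zeta_k>0$, put
\[
\phi_k(z)=\zeta_k^{-1/2}\sigma_{[L_kz]},\qquad\phi_k(F)=\int F(z)\phi_k(z)\dd z,
\]
where $[L_kz]$ is the lattice point nearest to $L_kz\in\R^3$. We assume that, for some $\gamma\in(0,2)$ and all $k$ and $y$,
\begin{equation}\label{eq:latt}
\zeta_k^{-1}\av{\sigma_0\sigma_y}\le C\Big(1+\Big(\frac{L_k}{1+|y|}\Big)^{\gamma}\Big).
\end{equation}

\begin{thm}\label{thm:lattice}
Assume \eqref{eq:latt}.
\begin{enumerate}
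\item[(i)] The finite-dimensional distributions of $(\phi_k(F))_F$ converge along a subsequence. Every such limit comes from a field $\phi$ that satisfies Hypotheses~\ref{hyp:A} and~\ref{hyp:B} with $d=2$. Moreover, $S(t)\le C'(1+t^{-\gamma})$, so that \eqref{eq:UV} holds.
\item[(ii)] Suppose that $\phi_k\to\phi$ in this sense. Let $b\in\R$, $T>0$ and $V_k=b\int_0^T\phi_k(t,0)\dd t$. Then, for every regularization and every source $G$ whose support does not meet $[0,T]\times\{0\}$,
\[
\lim_{k\to\infty}\av{e^{\phi_k(G)}}_{V_k}=\lim_{n\to\infty}\av{e^{\phi(G)}}_{b\one_{[0,T]}f_n},
\]
and both limits exist.
\end{enumerate}
\end{thm}

The left side in (ii) describes the lattice model with a magnetic field on a line segment. For $G=\theta G'+\tau_TG''$ with $G',G''\ge0$ supported in $\{t>0\}$, the right side equals
\[
(\Psi_{G'},e^{-TK_b}\Psi_{G''})/(\Omega,e^{-TK_b}\Omega),
\]
where $q=1$ and $x_1=0$. So $K_b$ is the Hamiltonian of the scaling limit of this defect.

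\begin{cor}\label{cor:ex}
Theorems~\ref{thm:main} and~\ref{thm:lattice} apply in the following cases.
\begin{enumerate}
\item[(i)] $\sigma$ is any sequence of $\varphi^4$ models with nearest-neighbour coupling one, at or above the critical temperature, and $\zeta_k=1/L_k$. The limits include the non-Gaussian $\Phi^4_3$ fields of \cite{BFS83}.
\item[(ii)] $\sigma$ is the critical Ising model, $\zeta_k=\av{\sigma_0\sigma_{(L_k,0,0)}}$, and $(L_k)$ is a suitable sequence of integers. Every limit has $\int_0^1S=\infty$, so the self-energy diverges.
\end{enumerate}
\end{cor}

The proofs are given in Section~\ref{subsec:limits}.

\section{Screening of Line Sources}\label{sec:est}

In Section~\ref{subsec:self} we bound the self-energy of a single source from both sides. In Section~\ref{subsec:comp} we show that the effect of a thin source on its surroundings hardly depends on its profile.

For sources $F,G$, we write
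\begin{gather*}
w(F)=\log\av{e^{\phi(F)}},\qquad Q(F,G)=\av{\phi(|F|)\phi(|G|)},\\
\Gamma(F,G)=w(F+G)-w(F)-w(G).
\end{gather*}
Since $\av X=0$ for $X\in\cC$, integrating \eqref{eq:F1} once or twice gives
\begin{align}
|\av X_{G+G'}-\av X_G|&\le\av{X\phi(|G'|)},&|\av X_G|&\le\av{X\phi(|G|)},\label{eq:mean}\\
|\Gamma(F,G+G')-\Gamma(F,G)|&\le Q(F,G'),&|\Gamma(F,G)|&\le Q(F,G).\label{eq:Gamma}
\end{align}
We denote by $F^{t,r}(s)=\one_{\{|s-t|\ge r\}}F(s)$ the source $F$ with a hole of radius $r$ around the time $t$. Differentiating in $r$, we find for $X,Y\in\cC-\cC$ and any source $J$
\begin{equation}\label{eq:hole}
\av{X;Y}_{F+J}-\av{X;Y}_{F^{t,\ell}+J}=\int_{|s-t|<\ell}\av{X;\phi(s,F(s));Y}_{F^{t,|s-t|}+J}\dd s .
\end{equation}

\subsection{The Self-Energy}\label{subsec:self}
For $f\in\cT$ with $f\ge0$, put
\begin{align*}
S_f(t)&=\av{\phi(0,f)\phi(t,f)},&\kappa_f(t)&=\int_0^tsS_f(s)\dd s,\\
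w_f(t)&=w(\one_{[0,t]}f),&h_f(t)&=tw_f'(t)-w_f(t).
\end{align*}
We also write $\kappa(t)=\int_0^tsS(s)\dd s$. Since $h_f/t^2$ is the derivative of $w_f/t$,
\begin{equation}\label{eq:wh}
w_f(t)-tw_f(1)=t\int_1^th_f(s)s^{-2}\dd s .
\end{equation}

\begin{lem}\label{lem:self}
For $t>0$ we have $w_f''(t)\ge0$, $h_f(t)\ge 0$ and
\begin{gather}
0\le S_f(t)-w_f''(t)\le4\kappa_f(t)S_f(t/2),\label{eq:w2}\\
\kappa_f(t)-16\kappa_f(t)^2\le h_f(t)\le\kappa_f(t),\label{eq:h}\\
h_f(t)\le w_f(2t)-2w_f(t)\le2\kappa_f(t).\label{eq:D}
\end{gather}
\end{lem}

\begin{proof}
By translation invariance, $w_f'(t)=\av{\phi(0,f)}_{\one_{[-t,0]}f}$. Hence $w_f(0)=w_f'(0)=0$ and
\[
w_f''(t)=\av{\phi(0,f);\phi(t,f)}_{\one_{[0,t]}f}.
\]
By \eqref{eq:F1}, this lies between $0$ and $S_f(t)$.

We now remove the source in two steps. First apply \eqref{eq:hole} with centre $0$ and radius $t/2$, and use \eqref{eq:F2} with $X=\phi(0,f)$ and $V=0$. As $S_f$ is decreasing, the covariance changes by at most
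\[
2\int_0^{t/2}\Big(\int_r^tS_f(s)\dd s\Big)S_f(t-r)\dd r\le2\kappa_f(t)S_f(t/2).
\]
Then remove the remaining source $\one_{[t/2,t]}f$ by a hole with centre $t$, using \eqref{eq:F2} with $X=\phi(t,f)$. The same bound applies, and we obtain \eqref{eq:w2}.

Next, $h_f(t)=\int_0^tsw_f''(s)\dd s$ and $\int_0^tsS_f(s/2)\dd s=4\kappa_f(t/2)$. This gives \eqref{eq:h}. Finally,
\[
w_f(2t)-2w_f(t)=\int_0^{2t}\min\{s,2t-s\}\,w_f''(s)\dd s .
\]
This is at least $h_f(t)$, and at most $\kappa_f(t)+\frac12t^2S_f(t)\le2\kappa_f(t)$.
\end{proof}

\subsection{Independence of the Profile}\label{subsec:comp}
Let $I$ be a compact interval and $x\in\R^d$. A \emph{tube} of radius $\eps$ and charge $b$ around the segment $I\times\{x\}$ is a source $F$ that vanishes for $t\notin I$ and has $F(t)=bf_t$ for $t\in I$. Here $f_t\ge0$, $\int f_t=1$, and $f_t$ is supported in the closed ball of radius $\eps$ around $x$.

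Fix $m\ge1$ and $\delta>0$. We consider tubes with $|b|\le m$, $|I|\le m$ and $\eps\le\delta$. We call a source $G$ \emph{admissible} for the segment if its support has distance at least $2\delta$ from $I\times\{x\}$ and
\[
\|G\|_1\le m,\qquad\sup_t\|G(t)\|_1\le m,\qquad Q(G_+,G_-)\le m .
\]
In this subsection, $C$ depends only on $m$ and $M_\delta$. Put
\[
\eta_T(\ell)=\ell+\int_0^T\min\{s,\ell\}S(s)\dd s .
\]
Under \eqref{eq:UV}, $\eta_T(\ell)\to0$ as $\ell\to0$, by dominated convergence.

The next lemma is the key estimate. It says that the response of the field to $G$ is hardly screened by the nearby part of the tube.

\begin{lem}\label{lem:hole}
Let $F$ be a tube with $|I|\le T$, and let $G$ be admissible. Let $t\in I$ and $X=\phi(t,f)$, where $f\ge0$ has $\|f\|_1\le m$ and is supported within distance $\delta$ of $x$. Then, for all $\ell>0$,
\[
\Big|\big(\av X_{F+G}-\av X_F\big)-\big(\av X_{(F+G)^{t,\ell}}-\av X_{F^{t,\ell}}\big)\Big|\le C\eta_T(\ell).
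\]
\end{lem}

\begin{proof}
By the symmetry $\phi\mapsto-\phi$ we may assume $F\ge0$. Let $G'=G^{t,\ell}$. By \eqref{eq:mean}, replacing $G$ by $G'$ changes $\av X_{F+G}$ by at most $2\ell m^2M_\delta$. Next,
\[
\av X_{F+G'}-\av X_F=\int_0^1\av{X;\phi(G')}_{F+vG'}\dd v,
\]
and the same formula holds with $F^{t,\ell}$ in place of $F$. We compare the two integrands by \eqref{eq:hole}.

For $r=|s-t|\le T$, apply \eqref{eq:F2} with
\[
U=\phi(F^{t,r}+vG'_+),\quad V=v\phi(G'_-),\quad Y=\phi(s,F(s)),\quad Z=\phi(G'_\pm).
\]
All covariances in $\cC$ are nonnegative. Hence $\av{UV}\le m^3M_\delta+m$ and $\av{YZ}\le m^2M_\delta$. Since $F^{t,r}$ vanishes within time $r$ of $t$, the bound \eqref{eq:2pt} gives
\[
\av{X(U+V)}\le2m^2\int_r^TS(s')\dd s'+m^2M_\delta .
\]
For $r>T$ the integrand in \eqref{eq:hole} vanishes. The claim follows from
\[
\int_0^{\min\{\ell,T\}}\int_r^TS(s')\dd s'\dd r=\int_0^T\min\{s',\ell\}S(s')\dd s'.\qedhere
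\]
\end{proof}

Inside a hole, the expectation of the field is Lipschitz continuous in space, however singular the source is outside.

\begin{lem}\label{lem:gap}
Let $J$ be a source with $\|J\|_1\le m$ that vanishes for $|s-t|<\ell$. Let $f,f'\in\cT$ be nonnegative with integral one, and supported in a common ball of radius $\eps$. Then
\[
|\av{\phi(t,f)-\phi(t,f')}_J|\le C_{m,\ell}\,\eps .
\]
\end{lem}

\begin{proof}
We may assume that $t=0$ and that the ball is centred at the origin. The function $f*f'$ is an average of translates $f^y$ with $|y|\le\eps$, and also of translates of $f'$. It therefore suffices to compare $X_y=\phi(0,f^y)$ with $X_0$.

Let $J^<$ and $J^>$ be the parts of $J$ at negative and positive times. Put $Y^<=e^{\phi(J^<)-w(J^<)}$ and $Y^>=e^{\phi(J^>)-w(J^>)}$. Then
\[
\av{X_y}_J=e^{-\Gamma(J^<,J^>)}\av{Y^<X_yY^>},\qquad|\Gamma(J^<,J^>)|\le m^2S(2\ell).
\]
Let $\tau$ be the spatial translation by $y$. By translation invariance,
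\[
\av{Y^<X_yY^>}-\av{Y^<X_0Y^>}=\av{Y^<X_y(Y^>-\tau Y^>)}+\av{(Y^<-\tau Y^<)X_y\,\tau Y^>}.
\]
After a time reflection, the second term has the same form as the first. The first equals
\[
\big(\Phi,(1-e^{iy\cdot P})e^{-\ell H_0/3}\Phi'\big),\qquad\Phi=[\theta\tau_{-\ell/3}(Y^<X_y)],\quad\Phi'=[\tau_{-2\ell/3}Y^>].
\]
Both vectors involve only times $\ge\ell/3$. With $a=S(2\ell/3)$, the bounds \eqref{eq:F1}, \eqref{eq:mean} and \eqref{eq:Gamma} give
\[
\|\Phi'\|^2\le e^{m^2a},\qquad\|\Phi\|^2\le e^{m^2a}(a+4m^2a^2).
\]
Finally, $\|(1-e^{iy\cdot P})e^{-\ell H_0/3}\|\le c|y|(1+3/\ell)$ by Hypothesis~\ref{hyp:A}(iii).
\end{proof}

\begin{prop}\label{prop:comp}
Assume \eqref{eq:UV}. There is a function $\vartheta$, depending on $m$ and $\delta$, with $\vartheta(\eps)\to0$ as $\eps\to0$ and the following property. If $F,F'$ are tubes of radius $\eps$ with the same charge around the same segment, and $G$ is admissible, then
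\[
|\Gamma(F,G)-\Gamma(F',G)|\le\vartheta(\eps).
\]
\end{prop}

\begin{proof}
For $u\in[0,1]$, the source $F_u=(1-u)F+uF'$ is again such a tube. With $Y_t=\phi(t,F'(t))-\phi(t,F(t))$,
\[
\frac{\mathrm d}{\mathrm du}\Gamma(F_u,G)=\int_I\big(\av{Y_t}_{F_u+G}-\av{Y_t}_{F_u}\big)\dd t .
\]
Apply Lemma~\ref{lem:hole} to each of the two terms of $Y_t$. Up to an error $2C\eta_m(\ell)$, the integrand equals
\[
\av{Y_t}_{(F_u+G)^{t,\ell}}-\av{Y_t}_{F_u^{t,\ell}}.
\]
By Lemma~\ref{lem:gap}, both terms are bounded by $C'_{m,\ell}\,\eps$. We may thus take
\[
\vartheta(\eps)=2m\inf_{\ell>0}\big(C\eta_m(\ell)+C'_{m,\ell}\,\eps\big).\qedhere
\]
\end{proof}

\section{Removal of the Cutoff}\label{sec:removal}

Strong resolvent convergence is preserved when a fixed bounded operator is added, so we may set $A=0$. For $b\in\R^q$, define
\begin{gather*}
K_n=H\Big(\sum_jb_jf_n^{x_j}\Big)+\sum_jE_n(b_j),\\
F^j_{n,I}=b_j\one_If_n^{x_j},\qquad u_{n,j}(t)=w(F^j_{n,[0,t]})-tE_n(b_j).
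\end{gather*}
For sources $F^1,\dots,F^q$ and $G$, let
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta(F^1,\dots,F^q;G)&=w\Big(G+\sum_jF^j\Big)-w(G)-\sum_jw(F^j)\\
&=\sum_j\Gamma\Big(F^j,G+\sum_{i>j}F^i\Big).
\end{aligned}
\end{equation}

Let $G,G'\ge0$ be sources supported in $\{t>0\}$. Choose $\delta>0$ such that they are supported in $\{t\ge2\delta\}$ and $|x_i-x_j|\ge3\delta$ for $i\ne j$. We only consider $n$ with $\eps_n\le\delta$. Put
\[
G_t=\theta G'+\tau_tG,\qquad\Delta_n(t)=\Delta(F^1_{n,[0,t]},\dots,F^q_{n,[0,t]};G_t).
\]
By \eqref{eq:FK} and \eqref{eq:Gamma},
\begin{gather}
(\Psi_{G'},e^{-tK_n}\Psi_G)=(\Psi_{G'},e^{-tH_0}\Psi_G)\exp\Big(\Delta_n(t)+\sum_ju_{n,j}(t)\Big),\label{eq:master}\\
|\Delta_n(t)|\le M_\delta\big(|b|_1t\,(\|G\|_1+\|G'\|_1)+|b|_1^2t^2\big).\label{eq:Dbound}
\end{gather}

\subsection{Convergence of the Hamiltonians}\label{subsec:proofmain}
Assume \eqref{eq:UV}. We begin with a single point and omit the index $j$.

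\begin{lem}\label{lem:u}
For $s,t>0$, the quantity $\Gamma_{n',n}(s,t)=\Gamma(F_{n',[-s,0]},F_{n,[0,t]})$ converges as $n,n'\to\infty$. The functions $u_n$ converge on $(0,\infty)$, and
\begin{equation}\label{eq:ubound}
|u_n(t)|\le b^2t\,\Big|\int_1^t\kappa(r)r^{-2}\dd r\Big|.
\end{equation}
The right side tends to zero as $t\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:Gamma}, replacing $[0,t]$ by $[\ell,t]$ changes $\Gamma_{n',n}(s,t)$ by at most $b^2\eta_{s+t}(\ell)$. After this replacement, each of the two tubes is admissible for the segment of the other, with $\delta=\ell/2$ and $m$ independent of $n,n'$. Applying Proposition~\ref{prop:comp} to each argument shows that the modified quantity converges. Since $\ell$ is arbitrary, so does $\Gamma_{n',n}(s,t)$.

In particular, $u_n(s+t)-u_n(s)-u_n(t)=\Gamma_{n,n}(s,t)$ converges. Hence $u_n(lt)-lu_n(t)$ converges for every $l\in\mathbb N$. As $u_n(1)=0$, the functions $u_n$ converge at all positive rationals. They are convex, so they converge on $(0,\infty)$. The bound \eqref{eq:ubound} follows from \eqref{eq:wh}, \eqref{eq:h} and \eqref{eq:2pt}. The last claim holds because $\kappa(r)\to0$ as $r\to0$.
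\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{Step 1: convergence and (i).} Fix $t>0$. Let $\tilde G=\tau_tG+\theta\tau_tG$ and $F^j=F^j_{n',[-t,0]}+F^j_{n,[0,t]}$. By \eqref{eq:FK},
\begin{multline*}
\log\big(e^{-tK_{n'}}\Psi_G,e^{-tK_n}\Psi_G\big)=w(\tilde G)+\Delta(F^1,\dots,F^q;\tilde G)\\
+\sum_j\big(\Gamma^j_{n',n}(t,t)+u_{n',j}(t)+u_{n,j}(t)\big).
\end{multline*}
The last sum converges as $n,n'\to\infty$, by Lemma~\ref{lem:u}.

Each $F^j$ is a tube around $[-t,t]\times\{x_j\}$. As a function of $F^j$, the term $\Delta$ equals $\Gamma(F^j,\tilde G+\sum_{i\ne j}F^i)$ plus terms that do not involve $F^j$. The second argument is admissible with $m$ independent of $n,n'$, because its positive and negative parts have distance at least $\delta$. Changing one tube at a time, we see from Proposition~\ref{prop:comp} that $\Delta$ converges. Thus the inner products converge as $n,n'\to\infty$, and $(e^{-tK_n}\Psi_G)_n$ is a Cauchy sequence.

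By \eqref{eq:master}, \eqref{eq:Dbound} and \eqref{eq:ubound}, we have $(\Psi_G,e^{-tK_n}\Psi_G)\to\|\Psi_G\|^2$ as $t\to0$, uniformly in $n$. Hence $\|e^{-tK_n}\Psi_G-\Psi_G\|\to0$ uniformly in $n$. Lemma~\ref{lem:conv} now gives a selfadjoint $K_b$ such that $K_n\to K_b$ in the strong resolvent sense and $e^{-tK_n}\Psi\to e^{-tK_b}\Psi$ for $\Psi\in\cD_0$.

Interlacing two regularizations gives another one, so $K_b$ does not depend on $(f_n)$. Taking the direct sum over the joint eigenspaces of $B$ proves the convergence statement and (i).

\smallskip
\emph{Step 2: proof of (ii).} By Lemma~\ref{lem:gap}, $\av{\phi(s,f_n^x)}_{G_t}$ converges uniformly in $0\le s\le t\le1$. The limit is therefore continuous in $(s,t)$. At $s=t=0$ we have
\[
e^{w(G_0)}\av{\phi(0,f_n^x)}_{G_0}=(\Psi_{G'},\phi(f_n^x)\Psi_G),
\]
so $\phi_x$ exists.

Let $t\le\delta$. Each term in \eqref{eq:Delta} for $\Delta_n(t)$ has the form
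\[
\Gamma(F,J)=\int_0^1\int_0^t\big(\av{\phi(s,F(s))}_{vF+J}-\av{\phi(s,F(s))}_{vF}\big)\dd s\dd v,
\]
where $J$ is the sum of $G_t$ and some of the other tubes. A hole of radius $t$ around $s$ removes all tubes and does not meet $G_t$. By Lemma~\ref{lem:hole} with $\ell=T=t$, the integrand is therefore $\av{\phi(s,F(s))}_{G_t}+O(t+\kappa(t))$, uniformly in $n$. It follows that
\[
\lim_n\Delta_n(t)=t\,e^{-w(G_0)}\sum_jb_j\,\phi_{x_j}(\Psi_{G'},\Psi_G)+o(t).
\]
For $G=G'=0$ the right side is $o(t)$. Now divide \eqref{eq:master} by the same identity for $G=G'=0$, and let $n\to\infty$. Since $e^{w(G_0)}=(\Psi_{G'},\Psi_G)$, we obtain (ii).

\smallskip
\emph{Step 3: proof of (iii).} The assumption means that $\int_1^\infty S<\infty$. Then \eqref{eq:ubound} gives $u_{n,j}(t)\le Ct$ for $t\ge1$. From \eqref{eq:Gamma}, \eqref{eq:2pt} and Hypothesis~\ref{hyp:A}(iv) we get $|\Delta_n(t)|\le Ct+C_G$ for $G'=G$. Here $C$ does not depend on $G$. Thus $(\Psi_G,e^{-tK_b}\Psi_G)\le C_G'e^{C't}$, and the spectral measure of every $\Psi_G\in\cD_0$ is supported in $[-C',\infty)$. These vectors are total.
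\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:counter}]
Let $f=|b|f_n$. Then
\[
E_n(b)=\int_0^1(1-t)w_f''(t)\dd t=\int_0^1h_f(s)s^{-2}\dd s .
\]
The first expression is at most $b^2\int_0^1S$. By \eqref{eq:h}, $h_f\ge\kappa_f/2$ on an interval $(0,s_0]$ that does not depend on $n$. If $\int_0^1S=\infty$, then $\int_0^{s_0}\kappa(s)s^{-2}\dd s=\infty$, and Fatou's lemma gives $E_n(b)\to\infty$.

If $S(t)\le Ct^{-\gamma}$ with $\gamma<3/2$, then \eqref{eq:w2} bounds $S_f-w_f''$ by the integrable function $C't^{2-2\gamma}$. Moreover, $w_f''=u_n''$ converges pointwise, because $z\mapsto(\Omega,e^{-zK_n}\Omega)$ converges locally uniformly for $\operatorname{Re}z>0$. Hence $E_n(b)-\int_0^1(1-t)S_f(t)\dd t$ converges. It remains to note that
\[
\int_0^1(1-t)e^{-t\omega}\dd t=(1+\omega)^{-1}+O\big((1+\omega)^{-2}\big).\qedhere
\]
\end{proof}

\subsection{The Super-Critical Case}\label{subsec:prooftriv}

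\begin{proof}[\textbf{Proof of Theorem~\ref{thm:triv}}]
\emph{Step 1: tightness.} Let $b\ne0$ be a joint eigenvalue of $B$, with unit eigenvector $\psi$. Put $g_n=\lambda_n\sum_jb_jf_n^{x_j}$. The spectral measures of $\Hreg(0,\lambda_nB,f_n)+C_n$ in the state $\psi\otimes\Omega$ converge weakly, so they are tight. Each is the convolution of the spectral measure of $H(g_n)$ in $\Omega$ with that of $C_n$ in $\psi$. The latter has an atom $e_n$ of weight at least $1/N$. Hence the spectral measures $\nu_n$ of $H(g_n)+e_n$ in $\Omega$ are tight.

\smallskip
\emph{Step 2: the coupling is weak at short times.} Let $\kappa_n=\kappa_f$ for $f=|\lambda_n|\max_j|b_j|\,f_n$. We claim that
\begin{equation}\label{eq:small}
\lim_{T\to0}\limsup_{n\to\infty}\kappa_n(T)=0 .
\end{equation}
Otherwise, by continuity of $\kappa_n$, there are $\alpha\in(0,1/32]$ and $T_n\to0$ with $\kappa_n(T_n)=\alpha$ along a subsequence.

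The decreasing functions $S_{f_n}$ converge pointwise to $S$, and $S(0^+)=\infty$. Hence $S_{f_n}(T_n)\to\infty$. As $\alpha\ge\frac12\lambda_n^2\max_jb_j^2\,T_n^2S_{f_n}(T_n)$, we get $\lambda_nT_n\to0$. By \eqref{eq:Dbound} with $G=G'=0$, the interaction between different points is thus $o(1)$ for times up to $4T_n$. Define
\[
D_n(t)=\log(\Omega,e^{-2tH(g_n)}\Omega)-2\log(\Omega,e^{-tH(g_n)}\Omega).
\]
Using \eqref{eq:master}, \eqref{eq:h}, \eqref{eq:D} and $\kappa_n(2T_n)\le4\alpha$, we obtain
\begin{equation}\label{eq:contr}
D_n(T_n)\ge\alpha/2-o(1),\qquad D_n(2T_n)\le8q\alpha+o(1).
\end{equation}

Let $\xi_n$ be $-T_n$ times a random variable with law $\nu_n$. By tightness, $\xi_n\to0$ in probability. The second bound in \eqref{eq:contr} says that $\mathbb Ee^{4\xi_n}\le C(\mathbb Ee^{2\xi_n})^2$. Therefore
\[
\mathbb Ee^{2\xi_n}\le e^2+\big(\mathbb Ee^{4\xi_n}\big)^{1/2}\,\mathbb P(\xi_n>1)^{1/2}\le e^2+o(1)\,\mathbb Ee^{2\xi_n}.
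\]
So $\mathbb Ee^{2\xi_n}$ is bounded, and hence so is $\mathbb Ee^{4\xi_n}$. By uniform integrability, $\mathbb Ee^{\xi_n}\to1$ and $\mathbb Ee^{2\xi_n}\to1$. Thus $D_n(T_n)\to0$. This contradicts \eqref{eq:contr} and proves \eqref{eq:small}.

\smallskip
\emph{Step 3: the limit is decoupled.} By Fatou's lemma, $\kappa_{f_n}(T)\to\infty$ for every $T>0$. So \eqref{eq:small} forces $\lambda_n\to0$. For $\ell<T$ we have
\[
\kappa_n(T)\le\kappa_n(\ell)+C\lambda_n^2\int_\ell^TsS(s)\dd s .
\]
Hence $\kappa_n(T)\to0$ for every $T$.

Let $b'$ be any joint eigenvalue of $B$, and define $K_n$ with $\lambda_nb'$ in place of $b$. Then $u_{n,j}(t)\to0$ by \eqref{eq:wh} and \eqref{eq:h}, and $\Delta_n(t)\to0$ by \eqref{eq:Dbound}. So the matrix elements of $e^{-tK_n}$ on $\cD_0$ converge to those of $e^{-tH_0}$, for all $t$. Since $e^{-tH_0}\cD_0\subset\cD_0$, this implies $e^{-tK_n}\Psi\to e^{-tH_0}\Psi$ for $\Psi\in\cD_0$. By Lemma~\ref{lem:conv} and the uniqueness statement in Theorem~\ref{thm:KL}, $K_n\to H_0$. Therefore
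\[
\tilde H_n:=\Hreg(0,\lambda_nB,f_n)+\sum_jE_n(\lambda_nB_j)\longrightarrow1\otimes H_0
\]
in the strong resolvent sense.

The matrix $A_n=C_n-\sum_jE_n(\lambda_nB_j)$ commutes with $\tilde H_n$, and $\tilde H_n+A_n\to H$. So $e^{isA_n}\otimes1$ converges strongly to $e^{isH}e^{-isH_0}$. The limit is then of the form $e^{isA'}\otimes1$, and $H=A'\otimes1+1\otimes H_0$.
\end{proof}

\section{Lattice Ferromagnets}\label{sec:lattice}

We first derive Hypothesis~\ref{hyp:B} from known inequalities. We then prove a spectral condition on the lattice and pass to the scaling limit.

\subsection{Correlation Inequalities}\label{subsec:ising}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:ising}}]
In an arbitrary real external field $W$, one has
\[
0\le\av{\sigma_y;\sigma_{y'}}_W\le\av{\sigma_y\sigma_{y'}}.
\]
The lower bound is the FKG inequality \cite{FKG71}. The upper bound is due to Ding, Song and Sun \cite[Cor.~1.3]{DSS23}. This gives \eqref{eq:F1}.

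Let primes denote an independent copy of the model. Ginibre's inequality \cite{Gin70} states that, in a nonnegative field, every product of factors $\sigma_y\pm\sigma'_y$ has nonnegative expectation. Hence
\begin{equation}\label{eq:gin}
\begin{aligned}
0&\le\tfrac12\av{(X+X')(Y-Y')(Z-Z')}_{U+V}\\
&=\av{X;Y;Z}_{U+V}+2\av X_{U+V}\av{Y;Z}_{U+V}.
\end{aligned}
\end{equation}

Next take four independent copies in zero field. Form $\sigma^{(0)},\dots,\sigma^{(3)}$ as their linear combinations with coefficients
\[
\tfrac12(1,1,1,1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(-1,1,1,-1).
\]
Ellis and Monroe \cite{EM75} showed that all joint moments of the variables $\sigma_y^{(i)}$ are nonnegative. Multilinearity of cumulants gives
\[
\av{e^W}^4\av{X;Y;Z}_W=-2\av{X^{(1)}Y^{(2)}Z^{(3)}e^{2W^{(0)}}}.
\]
Expand the exponential for $W=U\pm V$. For $W=U+V$ all terms are nonpositive, which is the GHS inequality \cite{GHS70}. For $W=U-V$ the same terms occur up to signs. Thus
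\[
|\av{X;Y;Z}_{U-V}|\le-\frac{\av{e^{U+V}}^4}{\av{e^{U-V}}^4}\,\av{X;Y;Z}_{U+V}.
\]
Integrating \eqref{eq:F1} twice gives $\av{e^{U+V}}\le e^{2\av{UV}}\av{e^{U-V}}$. Integrating it once gives $\av X_{U+V}\le\av{X(U+V)}$. Together with \eqref{eq:gin}, this proves \eqref{eq:F2}.

The bound $\av{e^{\lambda V}}\le e^{\lambda^2\av{V^2}/2}$ provides the uniform integrability needed to pass to limits.
\end{proof}

Lattice $\varphi^4$ models are limits of block spins of Ising ferromagnets \cite{SG73}. So \eqref{eq:F1} and \eqref{eq:F2} hold for all the fields $\phi_k$.

\subsection{A Spectral Condition}
The states that we consider are invariant under the symmetries of $\Z^3$. They are reflection positive with respect to the planes $y_0=l/2$ and $y_0\pm y_j=l$, for $l\in\Z$ and $j=1,2$; see \cite{FILS78} and \cite[Sect.~5]{ADC21}.

Reflection in $y_0=0$ defines a Hilbert space. On it, the unit time translation acts as a positive contraction $e^{-\mathsf H}$, and the unit spatial translations act as unitaries $e^{i\mathsf P_j}$. The next lemma serves as a substitute for rotation invariance.

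\begin{lem}\label{lem:spec}
On the joint spectrum of $(\mathsf H,\mathsf P_j)$, we have $|1-e^{ip}|\le46\,\omega$.
\end{lem}

\begin{proof}
Let $j=1$. Let $X$ be a real function, bounded by one, of the spins with $0\le y_0\le R$ and $|y_1|,|y_2|\le R$. Such vectors $[X]$ are total. Let $\mu$ be the spectral measure of the normal contraction $e^{-\mathsf H+i\mathsf P_1}$ in $[X]$. Then
\[
\int z^l\bar z^{l'}\dd\mu=\av{\theta X\cdot\tau_{(l+l',\,l-l',\,0)}X}.
\]
For $l\ge R$, the plane $y_0+y_1=R$ separates the two factors. In the Hilbert space defined by reflection in this plane, translation by $(1,1,0)$ is a contraction $\mathsf T$. It is positive, by reflection positivity in the next parallel plane. Thus
\[
\int z^{R+l}\bar z^{l'}\dd\mu=(\Phi,\mathsf T^l\Phi_{l'}),\qquad l,l'\ge0,
\]
with vectors of norm at most one. For power series $g,h$ with real, absolutely summable coefficients, this gives
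\begin{equation}\label{eq:gh}
\Big|\int z^Rg(z)h(\bar z)\dd\mu\Big|\le\max_{[0,1]}|g|\cdot\|h\|_{\ell^1}.
\end{equation}

For an integer $s\ge22$, let $r=1-22/s$ and
\[
g(z)=z^s\,\frac{1-z}{1-rz}.
\]
Then $\|g\|_{\ell^1}=2$ and $\max_{[0,1]}|g|\le1/(22e)$. Apply \eqref{eq:gh} to $g^n$ and $z^Rg^n$, and let $n\to\infty$. We obtain $|g(z)|^2\le1/(11e)$ for $\mu$-almost every $z$.

If $z=e^{-\omega+ip}$ with $\omega\le1/s$, then $|z|^{2s}\ge e^{-2}$. Since $e/11<1/4$, it follows that
\[
|1-z|\le\tfrac12|1-rz|\le\tfrac12\big(|1-z|+22/s\big).
\]
Hence $|1-e^{ip}|\le23/s$. For $0<\omega\le1/22$ choose $s=\lfloor1/\omega\rfloor$, and for $\omega=0$ let $s\to\infty$. For $\omega>1/22$ the claim is trivial.
\end{proof}

\subsection{Scaling Limits}\label{subsec:limits}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lattice}}]
By \eqref{eq:latt},
\begin{equation}\label{eq:Sbar}
0\le\av{\phi_k(z)\phi_k(z')}\le\bar S(|z-z'|),\qquad\bar S(r)=C'(1+r^{-\gamma}).
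\end{equation}

\emph{Proof of (i).} The kernel $\bar S$ is locally integrable. So $\av{\phi_k(F)^2}\le C_K\|F\|_2^2$ for sources supported in a compact set $K$. A diagonal argument gives a convergent subsequence. The limit $(\phi(F))_F$ inherits the invariances, reflection positivity, \eqref{eq:F1} and \eqref{eq:F2}. Its covariance is dominated by $\bar S$.

Since $\gamma<2$, the function $\bar S(|x|)$ is also locally integrable on $\R^2$. For $f\in\cT$ and step functions $\alpha,\alpha'$ of time, Young's inequality therefore gives
\[
|\av{\phi(\alpha f)\phi(\alpha'f)}|\le C_K\|f\|_2^2\,\|\alpha\|_1\|\alpha'\|_1 .
\]
So this stationary covariance has a bounded, positive definite kernel. By the Bochner--Schwartz theorem, the kernel is the Fourier transform of a finite measure, and hence continuous. Thus $\phi(\alpha f)$ converges in $L^2$ as $\alpha\ge0$ tends to $\delta_t$. This defines $\phi(t,f)$. Hypothesis~\ref{hyp:A}(i), (ii), (iv) and Hypothesis~\ref{hyp:B} follow.

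For Hypothesis~\ref{hyp:A}(iii), let $X$ be a bounded Lipschitz function of finitely many $\phi(F)$ with $\supp F\subset\{t>0\}$. Let $X_k$ be the same function of the $\phi_k(F)$. Let $\mu$ be the spectral measure of $(H_0,P)$ in $[X]$, and $\mu_k$ that of $(L_k\mathsf H,L_k\mathsf P)$ in $[X_k]$, where $\mathsf P_j$ takes values in $[-\pi,\pi]$. By Lemma~\ref{lem:spec}, all $\mu_k$ are supported in a fixed cone $\{|p|\le c\omega\}$. The measures $e^{-\omega}\mu_k$ are therefore tight. Their Fourier--Laplace transforms converge to that of $e^{-\omega}\mu$. So $\mu$ is supported in the same cone.

Finally, $S(t)=\lim_nS_{f_n}(t)\le\bar S(t)$.

\smallskip
\emph{Proof of (ii).} Write $w_k$ and $\Gamma_k$ for the quantities defined with $\phi_k$. We claim that Proposition~\ref{prop:comp} holds for $\phi_k$ in the form
\begin{equation}\label{eq:compk}
|\Gamma_k(F,G)-\Gamma_k(F',G)|\le C\eta_m(\ell)+C_{m,\ell}\,(\eps+1/L_k).
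\end{equation}
Here $\ell>0$ is arbitrary, $k$ is large depending on $\ell$, the function $\eta_m$ is defined with $\bar S$, and the constants do not depend on $k$.

Lemma~\ref{lem:hole} uses only \eqref{eq:F1}, \eqref{eq:F2} and upper bounds on the two-point function. It thus holds for $\phi_k$, with $\bar S$ and $\bar S(\delta)$ in place of $S$ and $M_\delta$.

In Lemma~\ref{lem:gap}, both $\phi_k(t,f)$ and $\phi_k(t,f')$ are averages of single rescaled spins in one time slice. Any two of these spins differ by a lattice translation $y$ with $|y|\le2\eps L_k+2$. We compare them as before, with $\ell/3$ replaced by $l/L_k$, where $l=\lfloor\ell L_k/3\rfloor$. For large $k$, the norms of $\Phi$ and $\Phi'$ obey the same bounds with $a=\bar S(\ell/2)$. By Lemma~\ref{lem:spec},
\[
\|(1-e^{iy\cdot\mathsf P})e^{-l\mathsf H}\|\le C|y|/l .
\]
This proves \eqref{eq:compk}.

Now $V_k=\phi_k(F^{(k)})$ for a tube $F^{(k)}$ of charge $b$ whose profile is supported in the central lattice cell. By \eqref{eq:Sbar}, $G$ is admissible with $m$ and $\delta$ independent of $k$. Let $F_n=b\one_{[0,T]}f_n$. For fixed $n$, we have $\Gamma_k(F_n,G)\to\Gamma(F_n,G)$ and $w_k(G)\to w(G)$. So \eqref{eq:compk} gives
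\[
\limsup_{k\to\infty}|\Gamma_k(F^{(k)},G)-\Gamma(F_n,G)|\le C\eta_m(\ell)+C_{m,\ell}\,\eps_n .
\]
By Proposition~\ref{prop:comp}, $\Gamma(F_n,G)$ converges. Let $n\to\infty$ and then $\ell\to0$. Since $\log\av{e^{\phi(G)}}_F=w(G)+\Gamma(F,G)$, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:ex}}]
(i) The infrared bound \cite{FSS76} and the Messager--Miracle-Sol\'e inequalities \cite{MM77} give $\av{\sigma_0\sigma_y}\le C/(1+|y|)$. The constant does not depend on the single-site measure; see \cite[Sect.~5]{ADC21}. This is \eqref{eq:latt} with $\gamma=1$.

(ii) Let $g(n)=\av{\sigma_0\sigma_{(n,0,0)}}$ and $\chi_n=\sum_{|y|_\infty\le n}\av{\sigma_0\sigma_y}$. By \cite{MM77}, $g$ is decreasing and
\[
g(|y|_1)\le\av{\sigma_0\sigma_y}\le g(|y|_\infty).
\]
Duminil-Copin and Panis \cite[Thm.~1.3]{DP24} proved that, for large $n$,
\[
g(n)\ge c\,\Big(\chi_{4n}+n\sum_{l=0}^{4n}(l+2)g(l)\Big)^{-1}.
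\]
Fix $\gamma\in(3/2,2)$. If $g(n)\le Cn^{-\gamma}$ held for all $n$, this would give $g(n)\ge c'n^{\gamma-3}$, a contradiction. So $(1+n)^\gamma g(n)$ is unbounded. Choose $L_k\to\infty$ such that this function attains its maximum over $\{0,\dots,L_k\}$ at $L_k$. Then \eqref{eq:latt} holds with $\zeta_k=g(L_k)$.

The sliding-scale infrared bound \cite[Thm.~5.6]{ADC21} states that $\chi_L/L^2\le C\chi_l/l^2$ for $1\le l\le L$. Since $\chi_{L_k}\ge cL_k^3\zeta_k$, it yields $\chi_{rL_k}\ge cr^2L_k^3\zeta_k$ for $r\le1$ and large $k$. Hence every limit satisfies
\[
c'r^5\le\av{\phi(\one_{[-2r,2r]^3})^2}\le Cr^5\int_0^{4r}S(t)\dd t,\qquad0<r\le1,
\]
where the upper bound is \eqref{eq:2pt}. Letting $r\to0$ shows that $\int_0^1S=\infty$.
\end{proof}

\appendix
\section{Reconstruction of the Regularized Hamiltonian}\label{app:rec}

We use a special case of the theorem on symmetric local semigroups of Fr\"ohlich \cite{Fro80} and of Klein and Landau \cite{KL81}.

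\begin{thm}\label{thm:KL}
Let $\cD$ be a dense subspace of a Hilbert space. Let $U(t):\cD\to\cD$, $t\ge0$, be a weakly continuous semigroup of symmetric operators with $U(0)=1$. Then there is a unique selfadjoint operator $K$ such that $e^{-tK}$ extends $U(t)$ for all $t\ge0$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Suppose that $Y\in L^2_+$ is orthogonal in $L^2$ to $e^{\phi(G)}$ for all $G\ge0$ supported in $\{t>0\}$. For such sources $G_1,\dots,G_l$, the entire function $z\mapsto\av{\overline Y\exp\sum_iz_i\phi(G_i)}$ vanishes on $[0,\infty)^l$. Hence it vanishes identically. By uniqueness of the Fourier transform, the conditional expectation of $Y$ given the $\phi(G_i)$ is zero. By continuity in $t$, these variables generate the $\sigma$-algebra of nonnegative times. So $Y=0$.

(ii) Let $U_f(t)\Psi_G$ be the right side of \eqref{eq:FK}. Reflection in the time $t/2$ shows that
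\[
(\Psi_{G'},U_f(t)\Psi_G)=(U_f(t)\Psi_{G'},\Psi_G).
\]
Thus $U_f(t)$ is well defined and symmetric on $\cD$. The same argument applies to $\phi(f)$. Theorem~\ref{thm:KL} gives a selfadjoint generator $H(f)$, and $H(0)=H_0$.

For $f,g\in\cT$ and $\Psi\in\cD$, we have
\[
t^{-1}\big(U_f(t)-U_g(t)\big)\Psi\longrightarrow\phi(f-g)\Psi\qquad\text{as }t\downarrow0 .
\]
If $G(t)=g$ for small $t>0$, then $\Psi_G\in U_g(\eps)\cD$ for some $\eps>0$. So $t\mapsto U_g(t)\Psi_G$ is differentiable at $0$. The same then holds for $U_f(t)\Psi_G$, for every $f$. Hence $\cD$ lies in the domain of every $H(f)$, and $H(f)=H_0-\phi(f)$ on $\cD$.

To see that $\cD$ is a core, let $\Phi$ be orthogonal to $(H(f)\mp i)\cD$, and let $\Psi\in\cD$. The function $u(z)=(\Phi,e^{-zH(f)}\Psi)$ is holomorphic for $\operatorname{Re}z>0$ and bounded on the line $\operatorname{Re}z=1$. On the positive axis it satisfies $u'=\mp iu$, because $\cD$ is invariant. So $u(z)=e^{\mp iz}(\Phi,\Psi)$. Boundedness forces $(\Phi,\Psi)=0$, and thus $\Phi=0$.

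(iii) The vectors $\Phi_f=[\phi(0,f)]$ satisfy $\hat g(P)\Phi_f=\Phi_{f*g}=\hat f(P)\Phi_g$. Let $e_r$ be the indicator function of the ball of radius $r$, normalized to have integral one. Let $\mu_r$ be the spectral measure of $(H_0,P)$ in $\Phi_{e_r}$. On $\{|p|\le1/r\}$ we have $|\hat e_r|\ge\cos1$, and we set $\rho=|\hat e_r|^{-2}\mu_r$ there. The identity above shows that these definitions are consistent and that they give the stated formula. The support and the growth of $\rho$ follow from Hypothesis~\ref{hyp:A}(iii) and (i), since $\|e_r\|_2^2=Cr^{-d}$.
\end{proof}

\section{Convergence of Unbounded Semigroups}

Our Hamiltonians need not be bounded from below. We therefore use the following variant of the Trotter--Kato theorem.

\begin{lem}\label{lem:conv}
Let $K_n$ be selfadjoint operators. Suppose that every $\Psi$ in a total set lies in the domain of all $e^{-tK_n}$, that $e^{-tK_n}\Psi$ converges for every $t>0$, and that
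\[
\lim_{t\downarrow0}\limsup_{n\to\infty}\|e^{-tK_n}\Psi-\Psi\|=0 .
\]
Then $K_n$ converges in the strong resolvent sense to a selfadjoint operator $K$. Moreover, $e^{-tK_n}\Psi\to e^{-tK}\Psi$ for these $\Psi$.
\end{lem}

\begin{proof}
For $0<\operatorname{Re}z\le t$ we have $\|e^{-zK_n}\Psi\|\le\|\Psi\|+\|e^{-tK_n}\Psi\|$. By Vitali's theorem, $e^{-zK_n}\Psi$ converges locally uniformly for $\operatorname{Re}z>0$. Further,
\[
\|e^{-(t+is)K_n}\Psi-e^{-isK_n}\Psi\|=\|e^{-tK_n}\Psi-\Psi\|.
\]
So $e^{-isK_n}\Psi$ converges locally uniformly in $s\in\R$. By density, the unitary groups converge strongly. Their limit is a strongly continuous group of isometries, hence of the form $e^{-isK}$. This gives strong resolvent convergence \cite[Thm.~VIII.21]{RS72}.

For $\chi\in C_c(\R)$, we then have
\[
\chi(K)\lim_ne^{-tK_n}\Psi=\lim_n\chi(K_n)e^{-tK_n}\Psi=e^{-tK}\chi(K)\Psi .
\]
Letting $\chi\uparrow1$ proves the last claim.
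\end{proof}

\end{document}
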